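\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{notation}[equation]{Notation}
\newtheorem{warning}[equation]{Warning}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\renewcommand{\AA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
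\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\spec}{Spec}

\begin{document}
\title[Birational Geometry of Toric Stacks]{Birational Geometry of Toric Stacks:\\ Strong Factorization and Piecewise Linear Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D23, 14M25, 14E05, 57Q15.}

\begin{abstract}
We determine the birational geometry of the toric stacks which have a dense open point, that is, of quotients of toric varieties by their tori. Their birational types correspond bijectively to compact polyhedra up to piecewise linear homeomorphism.

We also prove strong factorization for these stacks, with no bound on the dimension of the stabilizers. Two smooth ones which are birational over an open substack $\cU$ have a common model obtained from each by ordinary blowups along smooth centers missing $\cU$. Neither weighted blowups nor root stacks are needed. The main combinatorial input is the theorem of Adiprasito and Pak on common stellar subdivisions, from which we deduce a relative version.

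It follows that Oda's strong factorization conjecture holds in every dimension after dividing by the torus, although the conjecture itself is not settled here. It also follows that no algorithm decides whether a smooth toric stack is birational to $[\PP^6/\GG_m^6]$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Geraschenko and Satriano \cite{gs} call $[X/G]$ a toric stack when $X$ is a normal toric variety and $G$ is a subgroup of its torus. They translate isomorphisms, canonical resolutions, good moduli spaces, and moduli problems into the language of stacky fans, with the aim of having a class of Artin stacks on which general conjectures can be tried out. In this paper we add birational geometry to that dictionary. There are two basic questions. When are two toric stacks birational? If they are birational and smooth, can each be blown up along smooth centers until the two agree?

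The earlier work closest to these questions falls into three groups.
\begin{description}
\item[Weak Factorization.] In characteristic zero, a proper birational map of smooth varieties is a composite of smooth blowups and blowdowns \cite{akmw}. The toric case is due to W{\l}odarczyk \cite{wlodarczyk} and Morelli \cite{morelli}. Versions for stacks appear in \cite{at,harper,bergh-rydh}.
\item[Strong Factorization.] The strong factorization conjecture asks that all the blowups come before all the blowdowns. Its toric form is due to Oda \cite{oda}. It holds along a valuation by work of Karu \cite{karu}, and Tschinkel and Zhang \cite{tz} have recently proved it in dimension three. Adiprasito and Pak \cite{ap} prove a version in all dimensions which uses weighted blowups and so passes through singular varieties. They deduce Alexander's conjecture that piecewise linearly (PL) homeomorphic simplicial complexes have isomorphic stellar subdivisions.
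\item[Birational Invariants.] Kresch and Tschinkel \cite{kt} study birational equivalence of Deligne--Mumford stacks. PL types occur as crepant birational invariants of pairs in \cite{dfkx}. The relation between subdivisions and modifications of stacks such as $[\AA^n/\GG_m^n]$ is familiar from the theory of Artin fans \cite{aw}.
\end{description}

As in \cite{kt}, we do not call two stacks birational merely because they share a dense open substack, since this would discard all of their stacky points.

\begin{definition}\label{def:birational}
A \emph{modification} is a morphism $\Z\to\X$ of integral Artin stacks which is representable by schemes, proper, and an isomorphism over a dense open substack of $\X$. Two integral stacks are \emph{birational} if some stack is a modification of both.
\end{definition}

We answer both questions for the toric stacks with $G$ equal to the whole torus. These were introduced in \cite{lafforgue}, and we call them \emph{Lafforgue stacks}. They lie at the opposite extreme from toric varieties, for which $G$ is trivial. A Lafforgue stack $\A$ has finitely many points, one of which is open. The remaining points form a poset under specialization, and the \emph{link} $\Lk(\A)$ is the geometric realization of this poset.

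\begin{theorem*}[Theorem \ref{thm:classification}]
The assignment $\A\mapsto\Lk(\A)$ is a bijection from birational types of Lafforgue stacks to PL homeomorphism types of compact polyhedra.
\end{theorem*}

\begin{theorem*}[Theorem \ref{thm:strong}]
Let $\X\leftarrow\Z\to\Y$ be modifications of smooth Lafforgue stacks $\X$ and $\Y$, both of which restrict to open immersions on a non-empty open substack $\cU\subseteq\Z$. Then these open immersions extend to morphisms $\X\leftarrow\W\to\Y$, each of which is a sequence of blowups along smooth centers disjoint from $\cU$.
\end{theorem*}

\noindent We record three consequences.
\begin{itemize}
\item Two smooth toric varieties whose fans have the same support can be blown up along smooth invariant centers until they are torsors over the same stack (Corollary \ref{cor:oda}).
\item The link remains a birational invariant after taking the product with a proper variety. So every PL type gives its own birational type of toric stacks in every dimension (Theorem \ref{thm:products}).
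\item Birationality of smooth toric stacks is undecidable, and the number of blowups in the second theorem has no computable bound in terms of $\X$ and $\Y$ (Corollary \ref{cor:undecidable}).
\end{itemize}

The reason ordinary blowups suffice is that a smooth Lafforgue stack sees only the simplicial complex underlying its fan. A weighted star subdivision and an ordinary one have the same effect on this complex. The deep part of the argument is therefore the theorem of Adiprasito and Pak, which we use as a black box. What we supply is the reduction to it, together with the relative form needed to keep the centers away from $\cU$.

\subsection*{Organization of This Paper}

Section \ref{sec:definitions} introduces the link and identifies smooth Lafforgue stacks with simplicial complexes. In Section \ref{sec:modifications}, we show that every normal modification of a Lafforgue stack comes from a subdivision.

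Section \ref{sec:relative} is purely combinatorial. Its main result is Theorem \ref{thm:relative}, which produces common star subdivisions that leave a given subfan untouched. We deduce strong factorization in Section \ref{sec:strong}. Section \ref{sec:classification} contains the birational classification, its consequences, and examples.

\begin{remark}
We work over an algebraically closed field $k$ of any characteristic. Stacks are of finite type over $k$, and fans and simplicial complexes are finite.
\end{remark}

\begin{remark}[What Is Not Proved]
We do not prove strong factorization for toric stacks whose torus has positive dimension. That statement contains Oda's conjecture, which remains open in dimension four and above. Warning \ref{warn:oda} explains exactly what is missing.
\end{remark}

\section{Definitions}\label{sec:definitions}

Our references are \cite{cls} for toric varieties, \cite{gs} for toric stacks, and \cite[Chapters 1--2]{rs} for PL topology. A \emph{subdivision} of a fan $\Sigma$ is a fan with the same support $|\Sigma|$, each of whose cones lies in a cone of $\Sigma$.

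\subsection{The Link of a Lafforgue Stack}

\begin{notation}
For a fan $\Sigma$ on a lattice $L$, we write $\A_\Sigma=[X_\Sigma/T_L]$. This is the toric stack of the stacky fan $(\Sigma,L\to 0)$. If $\Sigma$ is simplicial, $K(\Sigma)$ denotes the abstract simplicial complex whose vertices are the rays of $\Sigma$ and whose simplices are the sets of rays of its cones.
\end{notation}

By the orbit-cone correspondence, the points of $\A_\Sigma$ are indexed by the cones of $\Sigma$. The point $\sigma$ specializes to the point $\tau$ exactly when $\sigma$ is a face of $\tau$. The zero cone gives a dense open copy of $\spec k$, and the non-empty open substacks are the $\A_\Lambda$ for subfans $\Lambda\subseteq\Sigma$. The stack $\A_\Sigma$ is smooth if and only if $\Sigma$ is.

\begin{definition}\label{def:link}
The \emph{link} $\Lk(\A)$ of a Lafforgue stack $\A$ is the geometric realization of the simplicial complex whose simplices are the chains, under specialization, of non-open points of $\A$.
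\end{definition}

The link depends only on the topological space of $\A$, so it is independent of the presentation.

\begin{lemma}\label{lem:link}
If $\Sigma'$ is a subdivision of $\Sigma$, then $\Lk(\A_{\Sigma'})$ and $\Lk(\A_\Sigma)$ are PL homeomorphic. If $\Sigma$ is simplicial, then $\Lk(\A_\Sigma)$ is PL homeomorphic to $|K(\Sigma)|$.
\end{lemma}
\begin{proof}
Choose a point $b_\sigma$ in the relative interior of each non-zero cone $\sigma\in\Sigma$. The cones spanned by $b_{\sigma_0},\dots,b_{\sigma_r}$, for chains $\sigma_0\subsetneq\dots\subsetneq\sigma_r$, form a barycentric subdivision of $\Sigma$. The simplices with the same vertices therefore realize $\Lk(\A_\Sigma)$ as the base of a cone neighborhood of $0$ in $|\Sigma|$. In other words, $\Lk(\A_\Sigma)$ is a link of the point $0$ in the polyhedron $|\Sigma|$. Such links are unique up to PL homeomorphism \cite[Chapter 2]{rs}, which gives the first claim. For the second, the complex in Definition \ref{def:link} is the barycentric subdivision of $K(\Sigma)$.
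\end{proof}

\subsection{Smooth Lafforgue Stacks}

Let $K$ be a simplicial complex with vertex set $I$. The cones spanned by $\{e_i\mid i\in s\}$, for simplices $s$ of $K$, form a smooth fan $\Sigma_K$ on $\ZZ^I$ with $K(\Sigma_K)=K$. We write $\A_K$ for $\A_{\Sigma_K}$. It is an open substack of $[\AA^I/\GG_m^I]$.

\begin{lemma}\label{lem:smooth}
Let $\Sigma$ and $\Xi$ be smooth fans, possibly on different lattices. Then $\A_\Sigma\cong\A_{K(\Sigma)}$. Moreover, isomorphisms $\A_\Sigma\to\A_\Xi$, taken up to $2$-isomorphism, correspond bijectively to isomorphisms $K(\Sigma)\to K(\Xi)$, by means of their effect on points.
\end{lemma}
\begin{proof}
Let $K=K(\Sigma)$, and send each $e_i$ to the primitive generator of the corresponding ray. This is a morphism of fans $\Sigma_K\to\Sigma$. The pre-image of each cone is a single cone, and since $\Sigma$ is smooth, the map on their monoids of lattice points is bijective. By \cite[Theorem B.3]{gs}, these conditions imply that $\A_K\to\A_\Sigma$ is an isomorphism. In particular, every isomorphism of complexes is induced by an isomorphism of stacks.

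Conversely, an isomorphism $f\colon\A_\Sigma\to\A_\Xi$ identifies the posets of points, and so identifies the two complexes. Regard $\A_\Xi$ as an open substack of some $[\AA^J/\GG_m^J]$. A morphism to the latter stack is a $J$-tuple of line bundles with sections. For $f$, the sections are non-zero, so these pairs are determined up to unique isomorphism by their divisors. The divisors are the reduced closures of the codimension one points of $\A_\Sigma$, indexed by $J$ according to the effect of $f$ on points. Hence this effect determines $f$.
\end{proof}

\begin{example}
If $K$ consists of two vertices and no edges, then $\A_K=[(\AA^2\smallsetminus 0)/\GG_m^2]\cong[\PP^1/\GG_m]$. More generally, $[\PP^n/\GG_m^n]$ corresponds to the boundary of an $n$-simplex, and $[\AA^n/\GG_m^n]$ corresponds to an $(n-1)$-simplex. Products of stacks correspond to joins of complexes. The empty complex gives $\spec k$.
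\end{example}

\section{Modifications of Lafforgue Stacks}\label{sec:modifications}

Definition \ref{def:birational} imposes no toric structure on a modification. In this section we check that over a Lafforgue stack there always is one, at least after normalizing.

\begin{proposition}\label{prop:modification}
Let $f\colon\Z\to\A_\Sigma$ be a modification.
\begin{enumerate}
\item\label{item:normal} If $\Z$ is normal, then $\Z\cong\A_{\Sigma'}$ over $\A_\Sigma$ for a subdivision $\Sigma'$ of $\Sigma$. If moreover $f$ is an isomorphism over $\A_\Lambda$, then $\Lambda\subseteq\Sigma'$.
\item\label{item:resolve} Suppose $f$ is an isomorphism over a smooth open substack $\A_\Lambda$. Then $\Z$ has a smooth modification which is an isomorphism over $f^{-1}(\A_\Lambda)$.
\end{enumerate}
Conversely, every subdivision $\Sigma'$ of $\Sigma$ on the same lattice gives a modification $\A_{\Sigma'}\to\A_\Sigma$.
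\end{proposition}
\begin{proof}
Let $T$ be the torus of $X_\Sigma$, and let $Z=\Z\times_{\A_\Sigma}X_\Sigma$. This is a scheme with an action of $T$, it is proper over $X_\Sigma$, and $\Z=[Z/T]$. Since $\Z$ is integral and $T$ is smooth and connected, $Z$ is integral. Every dense open substack of $\A_\Sigma$ contains the open point, so $Z\to X_\Sigma$ is an isomorphism over $T$.

The action lifts to the normalization of $Z$, which is then a normal separated variety containing $T$ as a dense open orbit. It is therefore $X_{\Sigma'}$ for some fan $\Sigma'$ \cite[Corollary 3.1.8]{cls}. A toric morphism $X_{\Sigma'}\to X_\Sigma$ extending the identity of $T$ is proper exactly when $\Sigma'$ subdivides $\Sigma$ \cite[Theorem 3.4.11]{cls}. It is an isomorphism over $X_\Lambda$ exactly when no cone of $\Lambda$ is subdivided. This proves (\ref{item:normal}) and the converse.

For (\ref{item:resolve}), take a smooth subdivision of $\Sigma'$ which contains every smooth cone of $\Sigma'$ \cite[Theorem 11.1.9]{cls}.
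\end{proof}

\begin{remark}\label{rmk:transitive}
Being birational is an equivalence relation. Given modifications $\Z_1\to\Y$ and $\Z_2\to\Y$, choose a dense open substack of $\Y$ over which both are isomorphisms. Its reduced closure in $\Z_1\times_\Y\Z_2$ is a modification of both $\Z_1$ and $\Z_2$.
\end{remark}

\section{Star Subdivisions Away from a Subfan}\label{sec:relative}

In this section there is no lattice. All fans are simplicial fans in finite-dimensional real vector spaces.

Let $v$ be a non-zero point of $|\Sigma|$, and let $\gamma\in\Sigma$ be the cone containing $v$ in its relative interior. The \emph{star subdivision} of $\Sigma$ at $v$ keeps the cones which do not contain $\gamma$. It replaces each cone $\tau\supseteq\gamma$ by the cones $\RR_{\ge0}v+\tau'$, where $\tau'$ runs over the faces of $\tau$ not containing $\gamma$. Two properties will be used repeatedly:
\begin{itemize}
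\item The effect on $K(\Sigma)$ depends only on $\gamma$. It is called the \emph{stellar subdivision} of $K(\Sigma)$ at the simplex $\gamma$.
\item For a subfan $\Lambda\subseteq\Sigma$, we have $v\notin|\Lambda|$ if and only if $\gamma\notin\Lambda$. In this case $\Lambda$ is also a subfan of the new fan.
\end{itemize}

\begin{theorem}[{Adiprasito--Pak \cite[Theorem 1.1]{ap}}]\label{thm:ap}
Let $K$ be a geometric simplicial complex in $\RR^d$, and let $K'$ be a simplicial subdivision of $K$. Then some geometric simplicial complex is obtained from each of $K$ and $K'$ by finitely many stellar subdivisions, at points which need not be barycenters.
\end{theorem}

\begin{corollary}\label{cor:ap-fans}
Two fans $\Sigma$ and $\Sigma'$ with the same support have a common iterated star subdivision.
\end{corollary}
\begin{proof}
Suppose first that $\Sigma'$ subdivides $\Sigma$. Choose generators for the rays of $\Sigma$. Sending them to the standard basis vectors gives a map, linear on each cone of $\Sigma$, which identifies $\Sigma$ with $\Sigma_{K(\Sigma)}$ and $\Sigma'$ with a subdivision of it. We intersect with the hyperplane $\sum x_i=1$ and apply Theorem \ref{thm:ap}.

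In general, choose a common simplicial subdivision of $\Sigma$ and $\Sigma'$. The first case gives an iterated star subdivision $\Sigma_1$ of $\Sigma$ which subdivides it, and hence subdivides $\Sigma'$. Now apply the first case to $\Sigma_1$ and $\Sigma'$.
\end{proof}

\begin{theorem}\label{thm:relative}
Let $\Sigma$ and $\Sigma'$ be fans in a vector space $V$ with the same support, and let $\Lambda$ be a subfan of both. Then some fan is obtained from each of $\Sigma$ and $\Sigma'$ by finitely many star subdivisions at points outside $|\Lambda|$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:relative}}

We argue by induction on $\dim V$, the case $V=0$ being trivial. The plan is to make the two fans agree near $\Lambda$, and then to apply Corollary \ref{cor:ap-fans} to what is left. Say that a common ray $\rho$ is \emph{matched} if the two fans have the same cones containing $\rho$.

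\begin{lemma}[``Matching one ray'']\label{lem:match}
Assume Theorem \ref{thm:relative} in dimension $\dim V-1$. Let $\Gamma$ be a subfan of both $\Sigma$ and $\Sigma'$, and let $\rho$ be a ray of $\Gamma$. Then $\rho$ becomes matched after finitely many star subdivisions of $\Sigma$ and $\Sigma'$ at points outside $|\Gamma|$.
\end{lemma}
\begin{proof}
Let $u$ generate $\rho$, and let $\pi\colon V\to V/\RR u$ be the projection. The map $\tau\mapsto\pi(\tau)$ is a bijection from the cones of $\Sigma$ containing $\rho$ onto a fan $\Sigma/\rho$. A point $\pi(x)$ lies in $|\Sigma/\rho|$ exactly when $x+tu\in|\Sigma|$ for all large $t$. Hence $\Sigma/\rho$ and $\Sigma'/\rho$ have the same support. Both contain $\Gamma/\rho$.

Suppose $\tau\supsetneq\rho$ is a cone of $\Sigma$, and subdivide at a point $v$ in its relative interior. The cones containing $\rho$ are now of two kinds. There are the old ones which do not contain $\tau$. There are also the cones $\RR_{\ge0}v+\tau'$, where $\tau'$ is a face of a cone containing $\tau$, and $\tau'$ contains $\rho$ but not $\tau$. So the new quotient fan is the star subdivision of $\Sigma/\rho$ at $\pi(v)$. Every point in the relative interior of $\pi(\tau)$ has the form $\pi(v)$ for such a $v$. If $\pi(\tau)\notin\Gamma/\rho$, then $\tau\notin\Gamma$. Thus every star subdivision of $\Sigma/\rho$ outside $|\Gamma/\rho|$ lifts to a star subdivision of $\Sigma$ outside $|\Gamma|$. The same holds for $\Sigma'$. By the inductive hypothesis, we may therefore assume $\Sigma/\rho=\Sigma'/\rho$.

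Each ray $r$ of this quotient is the image of unique cones $\rho+\RR_{\ge0}w\in\Sigma$ and $\rho+\RR_{\ge0}w'\in\Sigma'$. We call the rays generated by $w$ and $w'$ the \emph{lifts} of $r$. Suppose the lifts differ. Then neither cone belongs to $\Gamma$, by uniqueness. Scale so that $\pi(w)=\pi(w')$, and write $w=w'+cu$. For $t>|c|$, the point
\[
v=w+tu=w'+(t+c)u
\]
lies in the relative interiors of both cones, and so lies outside $|\Gamma|$. Subdivide both fans at $v$. By the description above, this does not change the quotient fans or the lifts of the other rays, and it replaces both lifts of $r$ by $\RR_{\ge0}v$.

After doing this for each $r$, the two fans have the same quotient and the same lifts. A cone containing $\rho$ is spanned by $\rho$ and the lifts of the rays of its image, so $\rho$ is matched.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
We apply Lemma \ref{lem:match} to the rays of $\Lambda$ one at a time. At each application we take $\Gamma$ to be the set of all cones common to the two current fans, which contains $\Lambda$. Once a ray $\rho$ is matched, the cones containing it belong to every later $\Gamma$, so they survive. Their images already cover the support of the quotient by $\rho$, so no further cones containing $\rho$ can appear. Thus $\rho$ stays matched, and we may assume that all rays of $\Lambda$ are matched.

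Let $\Omega\subseteq\Sigma$ and $\Omega'\subseteq\Sigma'$ be the subfans of cones which contain no ray of $\Lambda$. The remaining cones are the same in the two fans. The support of a fan is the disjoint union of the relative interiors of its cones, so $|\Omega|=|\Omega'|$. By Corollary \ref{cor:ap-fans}, there are sequences of star subdivisions which take $\Omega$ and $\Omega'$ to the same fan $\Omega''$. Perform these sequences on $\Sigma$ and $\Sigma'$. The points used lie outside $|\Lambda|$, since $|\Omega|\cap|\Lambda|=\{0\}$.

It remains to compare the results. Each cone of $\Sigma$ is uniquely a sum $\lambda+\omega$ of complementary faces, where $\lambda$ is spanned by rays of $\Lambda$ and $\omega\in\Omega$. A star subdivision at a point of $|\Omega|$ affects only the second summand. So the fan obtained from $\Sigma$ consists of the cones
\[
\lambda+\omega'',\qquad\text{where }\lambda+\omega\in\Sigma,\quad \omega''\in\Omega'',\quad\omega''\subseteq\omega.
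\]
Those with $\lambda=0$ make up $\Omega''$. Those with $\lambda\neq0$ are determined by $\Omega''$ and by the cones of $\Sigma$ containing a ray of $\Lambda$. These data are the same for $\Sigma'$, so the two resulting fans are equal.
\end{proof}

\subsection{Fans in Different Spaces}

A common modification of two stacks gives isomorphic subdivisions of two fans which need not lie in the same vector space. We handle this by applying Theorem \ref{thm:relative} twice.

\begin{corollary}\label{cor:abstract}
Let $\Sigma'$ and $\Xi'$ be subdivisions of fans $\Sigma$ and $\Xi$. Suppose we are given an identification $K(\Sigma')=K(\Xi')$. Let $K_0$ be a subcomplex whose cones in $\Sigma'$ belong to $\Sigma$ and whose cones in $\Xi'$ belong to $\Xi$. Then $K(\Sigma)$ and $K(\Xi)$ become isomorphic after finitely many stellar subdivisions at simplices outside $K_0$, by an isomorphism which is the identity on $K_0$.
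\end{corollary}
\begin{proof}
All subdivisions in this proof take place outside $K_0$. By Theorem \ref{thm:relative}, $\Sigma$ and $\Sigma'$ have a common iterated star subdivision $\Sigma_1$. The passage from $\Sigma'$ to $\Sigma_1$ is a sequence of stellar subdivisions of $K(\Sigma')=K(\Xi')$. Realize the same sequence by star subdivisions of $\Xi'$, at arbitrary points in the relative interiors of the appropriate cones. This gives a subdivision $\Xi_1$ of $\Xi$ with $K(\Xi_1)=K(\Sigma_1)$, which still contains the cones of $K_0$.

By Theorem \ref{thm:relative} again, $\Xi$ and $\Xi_1$ have a common iterated star subdivision $\Xi_2$. Then $K(\Xi_2)$ is an iterated stellar subdivision of $K(\Xi)$. It is also an iterated stellar subdivision of $K(\Xi_1)=K(\Sigma_1)$, and hence of $K(\Sigma)$.
\end{proof}

\section{Strong Factorization}\label{sec:strong}

We return to fans on lattices. The \emph{ordinary} star subdivision of a smooth fan $\Sigma$ along a non-zero cone $\sigma$ is the star subdivision $\Sigma^*(\sigma)$ at the sum of the primitive generators of $\sigma$. It is again smooth.

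\begin{lemma}[``Every stellar subdivision is a smooth blowup'']\label{lem:blowup}
Let $\Sigma$ be a smooth fan, and let $\sigma$ be a non-zero cone. The reduced closure of the point $\sigma$ in $\A_\Sigma$ is smooth, and the blowup along it is the smooth Lafforgue stack whose complex is the stellar subdivision of $K(\Sigma)$ at $\sigma$. If $\Lambda$ is a subfan not containing $\sigma$, then the center is disjoint from $\A_\Lambda$.
\end{lemma}
\begin{proof}
The pre-image of the center in $X_\Sigma$ is the smooth orbit closure $V(\sigma)$. The blowup of $X_\Sigma$ along $V(\sigma)$ is $X_{\Sigma^*(\sigma)}$ \cite[\S3.3]{cls}. Blowing up commutes with smooth base change, so the blowup of the stack is $\A_{\Sigma^*(\sigma)}$. The points of the center are the cones containing $\sigma$, and none of these lies in $\Lambda$.
\end{proof}

\begin{theorem}[Strong factorization for Lafforgue stacks]\label{thm:strong}
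Let $\X$ and $\Y$ be smooth Lafforgue stacks. Let $f\colon\Z\to\X$ and $g\colon\Z\to\Y$ be modifications which restrict to open immersions on a non-empty open substack $\cU\subseteq\Z$. Then there is a smooth Lafforgue stack $\W$ containing $\cU$ as an open substack, together with morphisms
\[
\X\longleftarrow\W\longrightarrow\Y
\]
extending $f|_{\cU}$ and $g|_{\cU}$, each of which is a finite sequence of blowups along smooth centers disjoint from $\cU$.
\end{theorem}
\begin{proof}
The inclusion $\cU\to f^{-1}(f(\cU))$ is a section of a separated representable morphism, so it is closed. It is also open and dense, so $f$ is an isomorphism over $f(\cU)$. The same holds for $g$. By Proposition \ref{prop:modification}(\ref{item:resolve}), we may assume that $\Z$ is smooth.

Write $\X=\A_\Sigma$ and $\Y=\A_\Xi$. By Proposition \ref{prop:modification}(\ref{item:normal}), there are subdivisions $\Sigma'$ of $\Sigma$ and $\Xi'$ of $\Xi$ with $\A_{\Sigma'}\cong\Z\cong\A_{\Xi'}$. These fans are smooth, and Lemma \ref{lem:smooth} identifies $K(\Sigma')$ with $K(\Xi')$. Let $K_0$ be the subcomplex corresponding to $\cU$. By Proposition \ref{prop:modification}(\ref{item:normal}), its cones belong to $\Sigma$ on one side and to $\Xi$ on the other.

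Corollary \ref{cor:abstract} now gives stellar subdivisions of $K(\Sigma)$ and $K(\Xi)$ outside $K_0$ with isomorphic results. By Lemma \ref{lem:blowup}, they are realized by sequences of smooth blowups $\X'\to\X$ and $\Y'\to\Y$ with centers disjoint from $\cU$. By Lemma \ref{lem:smooth}, the isomorphism of complexes comes from an isomorphism $\X'\cong\Y'$. It fixes $K_0$, so by the same lemma it restricts to the identity of $\cU$. We take $\W=\X'$.
\end{proof}

Every toric stack is a torsor over a Lafforgue stack, so the theorem says something about all of them.

\begin{corollary}[``Oda's conjecture holds modulo the torus'']\label{cor:oda}
Let $\Sigma$ and $\Sigma'$ be smooth fans with the same support on a lattice $L$ of any rank, and let $\Lambda$ be the subfan of their common cones. There are fans $\Sigma_1$ and $\Sigma_1'$, obtained from $\Sigma$ and $\Sigma'$ by ordinary star subdivisions along cones outside $\Lambda$, and an isomorphism
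\[
[X_{\Sigma_1}/T_L]\cong[X_{\Sigma_1'}/T_L]
\]
which is the identity on $[X_\Lambda/T_L]$. In particular, for every subgroup $G\subseteq T_L$, the toric stacks $[X_{\Sigma_1}/G]$ and $[X_{\Sigma_1'}/G]$ are $T_L/G$-torsors over the same smooth stack.
\end{corollary}
\begin{proof}
The cones $\sigma\cap\sigma'$, for $\sigma\in\Sigma$ and $\sigma'\in\Sigma'$, form a common subdivision containing $\Lambda$. Apply Theorem \ref{thm:strong} to the corresponding modifications, with $\cU=\A_\Lambda$.
\end{proof}

\begin{warning}\label{warn:oda}
The isomorphism in Corollary \ref{cor:oda} amounts to a homeomorphism $h\colon|\Sigma|\to|\Sigma|$ which fixes $|\Lambda|$ pointwise, is linear on each cone of $\Sigma_1$, and carries the primitive generators of that cone to those of a cone of $\Sigma_1'$. Oda's conjecture asks for subdivisions with $h$ equal to the identity. Our argument does not provide this, since replacing a weighted star subdivision by an ordinary one moves the new ray.
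\end{warning}

\begin{example}[The Atiyah flop]
Let $\Sigma$ and $\Sigma'$ be the two small resolutions of the cone over a unit square. Each complex consists of two triangles glued along an edge, so $\A_\Sigma\cong\A_{\Sigma'}$. However, no isomorphism is the identity on the open substack $\cU$ given by the boundary of the square, because the two diagonals join different pairs of vertices. One blowup on each side is needed. So the relative statement of Theorem \ref{thm:strong} has content even when $\X$ and $\Y$ are isomorphic.
\end{example}

\section{The Birational Classification}\label{sec:classification}

\begin{theorem}\label{thm:classification}
Two Lafforgue stacks are birational if and only if their links are PL homeomorphic. Every compact polyhedron is PL homeomorphic to the link of a smooth Lafforgue stack.
\end{theorem}
\begin{proof}
Suppose $\Z$ is a modification of both $\A_\Sigma$ and $\A_\Xi$. Normalizing, we may assume $\Z$ is normal. By Proposition \ref{prop:modification}, we have $\A_{\Sigma'}\cong\Z\cong\A_{\Xi'}$ for subdivisions $\Sigma'$ of $\Sigma$ and $\Xi'$ of $\Xi$. By Lemma \ref{lem:link}, both links are PL homeomorphic to $\Lk(\Z)$.

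Conversely, suppose the links are PL homeomorphic. Passing to smooth subdivisions changes neither the birational types nor the PL types, so we may assume $\Sigma$ and $\Xi$ are smooth. By Lemma \ref{lem:link}, $|K(\Sigma)|$ and $|K(\Xi)|$ are PL homeomorphic. They therefore have isomorphic simplicial subdivisions \cite[Theorem 2.14]{rs}. The cones over these are subdivisions of $\Sigma$ and $\Xi$ in the sense of Section \ref{sec:relative}, where no rationality is required. By Corollary \ref{cor:abstract} with $K_0$ empty, $K(\Sigma)$ and $K(\Xi)$ have isomorphic iterated stellar subdivisions. Lemmas \ref{lem:blowup} and \ref{lem:smooth} turn these into a common modification.

Finally, if $K$ triangulates a given compact polyhedron, then $\A_K$ has the required link.
\end{proof}

Lafforgue stacks have dimension zero. The next result shows that their links are still detected in positive dimension, where birational maps need not respect any torus action.

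\begin{theorem}\label{thm:products}
Let $\A$ and $\B$ be Lafforgue stacks, and let $X$ and $Y$ be proper varieties. Then $\A\times X$ and $\B\times Y$ are birational if and only if $X$ and $Y$ are birational and $\Lk(\A)$ and $\Lk(\B)$ are PL homeomorphic.
\end{theorem}
\begin{proof}
The conditions are sufficient by Theorem \ref{thm:classification}, since a product of modifications is a modification.

Conversely, let $\Z$ be a common modification, and let $p\colon\Z\to X$ and $q\colon\Z\to Y$ be the projections. The open points of $\A$ and $\B$ give dense open copies of $X$ and $Y$ in the two products. So $\Z$ has a dense open subscheme which $p$ and $q$ identify with open subsets $X_0\subseteq X$ and $Y_0\subseteq Y$. In particular, $X$ and $Y$ are birational.

Since $\Z$ is integral, $(p,q)$ factors through the closure in $X\times Y$ of the graph of $X_0\cong Y_0$. Since $X$ and $Y$ are separated, this graph is closed in both $X_0\times Y$ and $X\times Y_0$. It follows that $p^{-1}(X_0)=q^{-1}(Y_0)$, and that $p$ and $q$ agree there under the identification $X_0\cong Y_0$.

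Let $F$ be an algebraic closure of the function field of $X_0$. Base changing along the flat morphism $\spec F\to X_0$ gives proper morphisms, representable by schemes,
\[
\A_F\longleftarrow\Z_F\longrightarrow\B_F,
\]
which are isomorphisms over the open points. Flat base change preserves schematic density of quasi-compact open substacks, so the open point $\spec F$ is schematically dense in $\Z_F$. Hence $\Z_F$ is integral, and both morphisms are modifications. The link does not depend on the ground field, so Theorem \ref{thm:classification} over $F$ completes the proof.
\end{proof}

We now use Novikov's theorem that for each $m\ge5$, no algorithm decides whether a finite $m$-dimensional simplicial complex is PL homeomorphic to the $m$-sphere (see \cite[\S10]{vkf} and \cite{cl}). Undecidability was carried from PL topology to cones in a similar way by Glass and Madden \cite{glass-madden}, in the setting of lattice-ordered groups.

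\begin{corollary}\label{cor:undecidable}
Fix $n\ge6$ and $d\ge0$.
\begin{enumerate}
\item No algorithm decides, given a simplicial complex $K$ of dimension $n-1$, whether the smooth $d$-dimensional toric stacks $\A_K\times\PP^d$ and $[\PP^n/\GG_m^n]\times\PP^d$ are birational.
\item For those $K$ such that $\A_K$ is birational to $[\PP^n/\GG_m^n]$, the least number of smooth blowups needed to reach a common model is not bounded by any computable function of the number of vertices of $K$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{thm:products}, the stacks in (1) are birational exactly when $|K|$ is a PL sphere of dimension $n-1$. So (1) follows from Novikov's theorem.

A smooth closed substack of a smooth Lafforgue stack is a disjoint union of closures of points. Hence there are finitely many sequences of smooth blowups of any given length, and Lemma \ref{lem:blowup} allows us to list their complexes. Given a computable bound in (2), we could decide birationality by comparing two such lists. This would contradict (1) for $d=0$.
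\end{proof}

\subsection{Examples}

\begin{example}
If all stabilizers have dimension at most one, the link is a finite set, and the number of stacky points is a complete birational invariant. If they have dimension at most two, the birational types are the homeomorphism types of finite graphs. For instance, $[X/T]$ gives a circle for every complete toric surface $X$ with torus $T$, while $[\AA^2/\GG_m^2]$ gives an interval.
\end{example}

\begin{example}[Failure of cancellation]
By the previous example, $[\PP^2/\GG_m^2]$ and $[\AA^2/\GG_m^2]$ are not birational. By Theorem \ref{thm:products}, they do not become birational after multiplying by any proper variety. They do become birational after multiplying by $[\AA^1/\GG_m]$. Indeed, the stellar subdivision of a triangle is the cone over its boundary, so the blowup of $[\AA^3/\GG_m^3]$ at its closed point is isomorphic to $[\PP^2/\GG_m^2]\times[\AA^1/\GG_m]$.
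\end{example}

\begin{example}[The topology of the link is not enough]
Let $H$ triangulate the Poincar\'e homology $3$-sphere, and let $\X=\A_H\times[\PP^1/\GG_m]^2$. The link of $\X$ is the double suspension of $|H|$, which is homeomorphic to $S^5$ by the theorem of Edwards and Cannon \cite{cannon}. It is not a PL sphere, since $H$ occurs as the link of an edge. So $\X$ and $[\PP^6/\GG_m^6]$ are smooth toric stacks with homeomorphic links which are not birational.
\end{example}

\end{document}
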